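\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\z}{{\bf Z}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\fp}{{\bf F}_p}
\newcommand{\cpn}{\z/p^n\z}
\newcommand{\cs}{^{\times}}
\newcommand{\AH}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Conductors of Galois Kummer Extensions over an Arbitrary $p$-adic Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be any finite extension of $\qp$, and let $F=E(\zeta_{p^n})$. Consider the cyclic extensions of $F$ of degree $p^n$ on whose Galois groups $G_E$ acts by a given power of the cyclotomic character, ramified modulo $p$. Allowing unramified extensions of $E$, we find the exact set of their conductors. The proof rests on a recursion for the ramification breaks of a cocycle with values in an arbitrary character modulo $p^n$.
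\end{abstract}

\section{Introduction}

Let $E$ be a finite extension of $\qp$, and let $F=E(\zeta_{p^n})$. This article concerns the conductors of the Kummer extensions $F(x^{1/p^n})/F$ which are Galois over $E$. Sharifi \cite{sh-det} computed them for $p$ odd and $E$ unramified. Here $E$ is arbitrary, and it may be wildly ramified.

We work with upper triangular representations
\[
 \sigma\mapsto\begin{pmatrix}\psi(\sigma)&c(\sigma)\\0&1\end{pmatrix}\in GL_2(\cpn)
\]
of the absolute Galois group $G_E$. Thus $\psi$ is a character and $c$ is a $1$-cocycle with values in $\cpn(\psi)$. We allow any $p$ and any $\psi$. The Kummer extensions of $F$ are related to the powers of the cyclotomic character $\chi$.

As in \cite{sh-det}, let $F^r$ be the group of $x\in F\cs$ with $\sigma(x)\equiv x^{\chi(\sigma)^r}$ modulo $p^n$th powers for all $\sigma\in G_E$, and let $f_m(x)$ be the conductor of $F(x^{1/p^m})/F$. When it is nonzero, we write
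\[
 f_m(x)=h_{F/E}(u_m(x))+1,
\]
where $h_{F/E}$ is the Herbrand function from the upper to the lower numbering. Let $e$ be the absolute ramification index of $E$, and put
\[
 e^*=\frac{pe}{p-1},\qquad \rho(v)=\min\{pv,\,v+e\}.
\]
Let $\Lambda$ be the set of positive numbers congruent to $(1-r)e/(p-1)$ modulo $\z$. Let $B$ consist of the $v\in\Lambda$ with $v<e^*$ and numerator prime to $p$, together with $e^*$ if $e^*\in\Lambda$. For odd $p$, let $b_m$ be the Swan conductor of the character $\chi^{1-r}\bmod p^m$ of $G_E$.

For $u\ge0$, let $M_m(u)$ be the largest of the $m$ numbers
\begin{equation}\label{list}
 \rho^{m-1}(u),\qquad \rho^{m-j}\Bigl(\frac{b_{j+1}+u}{p}\Bigr)\quad(1\le j<m),
\end{equation}
where exponents denote iteration. Set $\mu_m(u)=M_m(u)$ if this number lies in $\rho^{m-1}(\Lambda)$ and appears only once in \eqref{list}. Otherwise set $\mu_m(u)=b_m+u/p$. Finally, let $S_m(u)$ consist of $\mu_m(u)$ and those $v\in\Lambda$ with $v>\mu_m(u)$ such that
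\[
 v\le M_m(u)\qquad\text{or}\qquad v\in\rho^j(B)\ \text{ for some }0\le j\le m-2.
\]
None of these data change under an unramified extension of $E$. The following is proved in Section \ref{values}.

\begin{main}
Suppose that $p-1$ does not divide $(1-r)e$, and let $1\le m\le n$.
\begin{enumerate}
\item[a.] If $x\in F^r$ is not a $p$th power, then $u=u_1(x)$ lies in $B$ and $u_m(x)$ lies in $S_m(u)$. If $u>\max\{e,b_2\}/(p-1)$, then $u_m(x)=u+(m-1)e$.
\item[b.] Every pair $(u,v)$ with $u\in B$ and $v\in S_m(u)$ equals $(u_1(x),u_m(x))$ for such an $x$, once $E$ is replaced by a suitable finite unramified extension.
\end{enumerate}
\end{main}

Take $e=1$ and $r\not\equiv0,1\bmod p-1$, and let $t$ be the least positive residue of $2-r$ modulo $p-1$. Then $B=\{(t-1)/(p-1)\}$, and part a gives $f_m(x)=p^{m-1}t$. This is the main theorem of \cite{sh-det}. For $e=1$, $r=0$ and $n\ge2$, we obtain the three conductors $p^{n-2}(p+1)$, $2p^{n-1}$ and $p^{n-1}(p+1)$ of \cite{cm,sh-cond}. For a ramified example, take $p=5$, $e=7$ and $r=n=2$. The values of $f_2(x)$ which accompany $f_1(x)=2$ are then $30$, $34$ and $54$.

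For cocycles, no hypothesis on the character is needed (Theorems \ref{rec} and \ref{val}). When $p=2$, we leave aside certain cocycles whose reduction has the same break as $\psi\bmod 4$. When $p$ is odd and $\chi^{1-r}$ is trivial modulo $p$, Proposition \ref{kummer} expresses $f_m(x)$ through cocycles, but our exact lists are for the cocycles only. For $E$ tamely ramified, we find all possible sequences $(u_1,\dots,u_n)$ in Section \ref{tame}. In Section \ref{wild} we show that, for wildly ramified $E$, the set of these sequences is not determined by $e$, $\Lambda$ and the $b_m$. In this sense the description of pairs cannot be extended to triples.

Several other cases were known. For $n=1$, the breaks are computed in \cite{ddr,steinmetz}. For trivial $\psi$, Theorem \ref{rec} reduces to the classical conditions on the breaks of a cyclic extension, whose realization over a fixed field is due to Maus \cite{maus} and Miki \cite{miki}. For unramified $E$, Obus \cite{obus} treats $r=0$ with $p=2$ and bounds the conductor for all $x\in F\cs$, and Sharifi \cite{sh-units} gives Galois module generators of all the unit groups. In characteristic $p$, the tame characters $\psi$ are covered by Obus and Pries \cite{op}, and the nonabelian extensions of degree $p^3$ by Elder \cite{elder}. The numbers $pu$, $b_2+u$ and $b_2+u/p$, and a cancellation between the first two, already occur in Elder's result.

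We do not use a presentation of $F\cs$ as a Galois module. Instead, we show that on the high ramification groups $c$ is given by a character of a unit group of the base. We then compare the characters for $p^m$ and $p^{m+1}$ under the $p$th power map. They differ by one explicit term, which is computed with the Artin--Hasse exponential in the field cut out by $c$ modulo $p$. The idea of climbing a non-Galois tower in steps of degree $p$ is used for radical extensions in \cite{viviani,obus}.

\section{Units in extensions of degree $p$}

In this section and the next, $p$ is any prime, and $K$ is a finite extension of $\qp$ with residue field $k$ and prime element $\pi$. The symbols $e$, $e^*$ and $\rho$ refer to $K$. We write $\Tr$ for the trace from $k$ to $\fp$, and apply it to integers of $K$ through their residues.

For real $v>0$, let $U_v$ be the group of $y$ with $v_K(y-1)\ge v$, and let $G^v$ be the upper ramification group of $G_K$. Local reciprocity identifies $U_v$ with the image of $G^v$ in $G_K^{\rm ab}$ \cite[XV.2]{serre}. We write $[g]\in U_v$ for the unit attached to $g\in G^v$.

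Let $\theta$ be the residue of $p/\pi^e$. For an integer $v\ge1$, we have
\begin{equation}\label{power}
 (1+\xi\pi^v)^p\equiv1+P_v(\xi)\pi^{\rho(v)}\mod\pi^{\rho(v)+1},
\end{equation}
where $P_v(\xi)$ is $\xi^p$, $\xi^p+\theta\xi$ or $\theta\xi$ according as $v$ is less than, equal to or greater than $e/(p-1)$. Outside the middle case, $P_v$ is bijective on $k$. Let $B_K$ be the set of positive integers not of the form $\rho(v)$ with $v\ne e/(p-1)$ an integer. It consists of those less than $e^*$ and prime to $p$, together with $e^*$ if this is an integer.

Now let $K'/K$ be ramified and cyclic of degree $p$, with generator $\tau$, norm $N$ and break $t\in B_K$. Primes will denote objects attached to $K'$. The Herbrand function is $h(v)=\max\{v,pv-(p-1)t\}$, and $t\le e^*$ gives
\begin{equation}\label{rhoh}
 \rho'(h(v))\le h(\rho(v)).
\end{equation}
We have $G^v\cap G_{K'}=G_{K'}^{h(v)}$ and $NU'_{h(v)}\subseteq U_v$. For $v>t$, we have $G^v\subseteq G_{K'}$ and $NU'_{h(v)}=U_v$. If $v>t$ is an integer, $N$ induces an isomorphism $U'_{h(v)}/U'_{h(v)+1}\to U_v/U_{v+1}$ \cite[V.3]{serre}. Finally, $(U'_j)^{\tau-1}\subseteq U'_{j+t}$.

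\begin{lemma}\label{h90}
Let $j>t$. Every element of $U'_j$ of norm $1$ has the form $z^{\tau-1}$ with $z\in U'_{j-t}$. Hence a character of $U'_{j-t}$ which kills $(U'_{j-t})^{\tau-1}$ factors on $U'_j$ through $N\colon U'_j\to U_{h^{-1}(j)}$.
\end{lemma}

\begin{proof}
Write the element as $z^{\tau-1}$ with $z\in K'^{\times}$. If $p\nmid v_{K'}(z)$, then $z^{\tau-1}-1$ has valuation $t$, which is excluded. So we may multiply $z$ by an element of $K\cs$ to arrange $l=v_{K'}(z-1)>0$. If $p\mid l$, another such multiplication increases $l$. If $p\nmid l$, then $z^{\tau-1}-1$ has valuation exactly $l+t$, so $l\ge j-t$.
\end{proof}

Suppose that $p\nmid t$. By MacKenzie and Whaples \cite{mw} (see \cite[III.2]{fv}), we have $K'=K(\alpha)$ with
\[
 \alpha^p-\alpha=\omega\in K,\qquad v_K(\omega)=-t.
\]
Conversely, each such equation defines a cyclic extension of degree $p$ with break $t$. The unit $\tau\alpha-\alpha$ is a root of $X^p-X$ modulo $p\alpha^{p-1}$. After scaling $\alpha$ by a $(p-1)$st root of unity, we therefore have
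\[
 \tau\alpha-\alpha\equiv1\mod p\alpha^{p-1}.
\]
The trace $T$ of $\alpha$ to $K$ is $0$ for odd $p$ and $1$ for $p=2$, so $T\equiv\binom p2\bmod p$. If instead $t=e^*$, we put $\alpha=\omega=T=0$. Let $\AH$ denote the Artin--Hasse exponential.

\begin{lemma}\label{ah}
Let $v\ge t$ be an integer and $\eta\in K$ with $v_K(\eta)\ge v$. Put $y=\AH(\eta)$ and $z=\AH(\eta\alpha)\in U'_{pv-t}$. Then $y=y'z^{\tau-1}$ with $y'\in U'_{h(\rho(v))}$, and
\[
 Nz\equiv y^T(1+\eta^p\omega)\mod U_{2(pv-t)}.
\]
\end{lemma}

\begin{proof}
If $t=e^*$, then $h(\rho(v))=pv$ and there is nothing to prove. Assume $p\nmid t$. For integers $n_i$, addition of Witt vectors gives
\[
 \prod_i\AH(X_i)^{n_i}=\prod_{j\ge0}\AH(W_j).
\]
Here $W_j$ is an integral homogeneous polynomial of degree $p^j$, with $W_0=\sum n_iX_i$ and $pW_1=\sum n_iX_i^p-W_0^p$.

Apply this to $z^{\tau-1}=\AH(\eta\,\tau\alpha)/\AH(\eta\alpha)$. Then $W_0-\eta$ is divisible by $p\eta\alpha^{p-1}$, which has valuation at least $h(v+e)$ in $K'$. Each $W_j$ is divisible by $X_1-X_2$. So for $j\ge1$ its value has valuation at least $pv+(p-1)(pv-t)=h(pv)$. This proves the first assertion.

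Next apply it to $Nz$. We get $W_0=T\eta$ and $W_1=\eta^p(T+p\omega-T^p)/p=\eta^p\omega$. For $j\ge2$ we have $v_K(W_j)\ge p^{j-1}(pv-t)$. The second assertion follows.
\end{proof}

\begin{lemma}\label{recip}
Suppose $p\nmid t$, and let $\phi\colon K\cs\to\fp$ be the character of $K'/K$ taking $\tau$ to $1$. Then $\phi(1+\xi/\omega)=\pm t\Tr(\xi)$ for all integers $\xi$ of $K$. The sign depends only on the normalization of the reciprocity map.
\end{lemma}

\begin{proof}
Let $\Pi$ be a prime element of $K'$, and set $A=\Pi^{\tau-1}-1$. By \cite[XV.3]{serre}, we have $\phi(y)=\pm\Tr((y-1)/\Tr_{K'/K}A)$ for $y\in U_t$. Up to principal units, $A=-1/(t\alpha)$, since $v_{K'}(\alpha)=-t$. From $N(1+A)=1$ we then get $\Tr_{K'/K}A=-NA=1/(t\omega)$, again up to principal units.
\end{proof}

\section{Cocycles on the unit filtration}\label{cocycles}

Let $\psi\colon G_K\to(\cpn)\cs$ be a character, which we also view as a character of $K\cs$. Let $c$ be a cocycle with values in $\cpn(\psi)$. The cocycle relation gives
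\begin{equation}\label{conj}
 c(\sigma g\sigma^{-1})=\psi(\sigma)c(g)-(\psi(g)-1)c(\sigma).
\end{equation}
For $1\le m\le n$, let $\beta_m$ (resp.\ $u_m$) be the largest $v>0$ such that $\psi-1$ (resp.\ $c$) is nonzero modulo $p^m$ on $G^v$, or $0$ if there is none. The $\beta_m$ are integers, and $\beta_1=0$. Define
\[
 b_1=0,\qquad b_{m+1}=\max\{\beta_{m+1},\rho(b_m)\}.
\]
For odd $p$ we have $b_m=\beta_m$, because $\psi(y)\not\equiv1\bmod p^m$ implies $\psi(y^p)\not\equiv1\bmod p^{m+1}$ for $y\in U_1$. Throughout, we write
\[
 u=u_1,\qquad a_m=b_m+\frac up,\qquad w_m=\frac{b_{m+1}+u}{p},\qquad v_m=\max\{u_m,w_m\}.
\]

We call $c$ \emph{admissible} if $u>0$ and, in case $p=2$ and $n\ge2$, the function $c+(\psi-1)/2$ is nonzero modulo $2$ on $G^u$. The latter condition is automatic unless $u=b_2$. It fails if $u=b_2=2e$, since $U_{2e}$ has order $2$ modulo squares.

\begin{lemma}\label{bm}
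Let $u>0$ and $m<n$. If $b_{m+1}=\rho(b_m)$, then $w_m\le a_m$ and $\rho(a_m)\ge a_{m+1}$. Otherwise $b_{m+1}=\beta_{m+1}\in B_K$ and $\rho(w_m)\ge a_{m+1}$, with equality exactly when $b_{m+1}=e^*$.
\end{lemma}

\begin{proof}
If $v>b_m$, then $\psi\equiv1\bmod p^{m+1}$ on $(U_v)^p$. By \eqref{power}, it follows that $\beta_{m+1}\in B_K$ whenever $\beta_{m+1}>\rho(b_m)$. In that case $\rho(b_{m+1}/p)=b_{m+1}$. The inequalities follow because $\rho$ has slope $p$ below $e/(p-1)$ and slope $1$ above it.
\end{proof}

We say that $c$ is \emph{abelian modulo $p^m$ at $v$} if there is a continuous character $\phi_m\colon U_v\to\fp$ with
\[
 c(g)\equiv p^{m-1}\phi_m([g])\mod p^m\qquad(g\in G^v).
\]
If this holds at $v=u_m$, then $u_m$ is an integer. If it holds at an integer $v\ge u_m$, we define the \emph{coefficient} $\delta_m(v)\in k$ by
\[
 \phi_m(1+\xi\pi^v)=\Tr(\delta_m(v)\xi).
\]
It is additive in $c$, unchanged by unramified extension of $K$, and nonzero exactly when $v=u_m$.

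For the rest of this section, we assume that $\psi\equiv1\bmod p$, that $c$ is admissible, and that the field cut out by $\psi$ and $c$ is totally ramified over $K$. Let $K'$ be the field cut out by $c\bmod p$, so that $t=u$, and choose $\tau$ with $c(\tau)\equiv1\bmod p$. Put $\gamma=\delta_1(u)$. On $G_{K'}$ we have the cocycle $c'=c/p$ modulo $p^{n-1}$. For $m<n$, the congruence
\[
 \psi\equiv1+p^m\psi_m\mod p^{m+1}
\]
defines an $\fp$-valued character $\psi_m$ on $U_v$ for $v>\beta_m$, and on all of $K\cs$ if $m=1$.

\begin{lemma}\label{first}
Let $n\ge2$. The character $\phi'$ of $K'^{\times}$ given by $c'\bmod p$ satisfies
\[
 \phi'(z^{\tau-1})=-\psi_1(Nz),\qquad \phi'(y)=\phi_1(y)+\tbinom p2\psi_1(y)
\]
for $z\in K'^{\times}$ and $y\in K\cs$. Moreover, $h(u_2)\ge pu$ and $u_2\ge\beta_2+u/p$.
\end{lemma}

\begin{proof}
The first formula is \eqref{conj}. The inclusion of $K\cs$ in $K'^{\times}$ corresponds to the transfer, which takes $g\notin G_{K'}$ to $g^p$. We have
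\[
 c(g^p)\equiv p\bigl(1+\tbinom p2\psi_1(g)\bigr)c(g)\mod p^2,
\]
and $c(g)$ is odd if $p=2$. So the second formula holds on these $g$, which generate $G_K$.

Let $j$ be the largest integer with $\phi'(U'_j)\ne0$. By admissibility, $\phi'$ is nonzero on $U_u\subseteq U'_{pu}$. Hence $j\ge pu$, and $j=h(u_2)$. This proves the last assertion if $\beta_2\le u$. If $\beta_2>u$, the first formula gives $j\ge h(\beta_2)+u$.
\end{proof}

By Lemma \ref{first} and \eqref{rhoh}, the invariants of $c'$ satisfy
\begin{equation}\label{primes}
 u'_m=h(u_{m+1}),\quad u'_1\ge2u,\quad \beta'_m\le h(\beta_m),\quad b'_m\le h(b_m).
\end{equation}
Also $u'_1>h(\beta_2)$, so $c'$ satisfies our standing assumptions over $K'$.

\begin{lemma}\label{regular}
Let $m<n$, and suppose that $\beta_{m+1}<u_m\le e/(p-1)$. Then $c$ is abelian modulo $p^{m+1}$ at $2u_m-u/2$, and
\[
 c(g)\equiv p^{m-1}\phi_{m+1}([g]^p)\mod p^m\qquad(g\in G^{u_m}).
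\]
\end{lemma}

\begin{proof}
Let $m=1$, and let $L$ be the field cut out by $\psi\bmod p^2$. On $G_L$, the cocycle gives a character $\tilde\phi\colon L\cs\to\z/p^2\z$. If $L=K$, we are done. Otherwise $L/K$ has degree $p$ and break $\beta_2<u$. Put
\[
 i=h_{L/K}(u),\qquad j=\min\{2i,\,h_{L/K}(3u/2)\}>i+\beta_2.
\]
By \eqref{conj}, we have $\tilde\phi(z^{\sigma-1})=(\psi(\sigma)-1)\tilde\phi(z)$, which is zero when $v_L(z-1)>i$. By Lemma \ref{h90}, $\tilde\phi$ factors through the norm on the $j$th unit group of $L$. That group contains the $p$th powers of the $i$th one, as $i\le pe/(p-1)$. Both assertions follow.

Now let $m\ge2$, and put $i=h(u_m)=u'_{m-1}$. Then $\beta'_m<i\le e^*=e'/(p-1)$, so by induction the lemma applies to $c'$ and $m-1$. As $u'_1\ge2u$, we obtain a character $\phi'\colon U'_{2i-u}\to\fp$ with
\begin{align}
 c(g)&\equiv p^m\phi'([g]')\bmod p^{m+1}&&(g\in G_{K'}^{2i-u}),\label{up1}\\
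 c(g)&\equiv p^{m-1}\phi'([g]'^{\,p})\bmod p^m&&(g\in G^{u_m}).\label{up2}
\end{align}
From \eqref{conj} and \eqref{up1}, we get
\begin{equation}\label{up3}
 \phi'(z^{\tau-1})=-\psi_m(Nz)\qquad(z\in U'_{2i-u}).
\end{equation}
The right side vanishes, since $\beta_{m+1}<u_m$. By Lemma \ref{h90}, $\phi'$ factors through the norm on $U'_{2i}$. This group contains $(U'_i)^p$, and
\[
 h^{-1}(2i)=2u_m-(1-1/p)u\le2u_m-u/2.\qedhere
\]
\end{proof}

The construction of $\phi'$ satisfying \eqref{up1}--\eqref{up3} used only that $\beta_m<u_m$ and $i\le e^*$. We now draw the consequences of these weaker hypotheses.

\begin{proposition}\label{low}
Let $m<n$, and suppose that $\beta_m<u_m$ and $i=h(u_m)\le e^*$.
\begin{enumerate}
\item[a.] We have $h(u_{m+1})\ge pi$ and $u_{m+1}\ge\beta_{m+1}+u/p$.
\item[b.] The cocycle is abelian modulo $p^{m+1}$ at each $v>\beta_{m+1}+u/p$ with $h(v)\ge2i$.
\item[c.] Let $v\ge u_m$ be an integer with
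\[
 v>\beta_m+u/p,\qquad \rho(v)>\beta_{m+1}+u/p,\qquad 2(pv-u)>\beta_{m+1}.
\]
Then $c$ is abelian modulo $p^m$ at $v$ and modulo $p^{m+1}$ at $\rho(v)$. For $y=\AH(\eta)\in U_v$, we have
\begin{equation}\label{key}
 \phi_{m+1}(y^p)=\phi_m(y)+\psi_m(1+\eta^p\omega).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
If $m=1$, Lemma \ref{first} gives part a and a character $\phi'$ satisfying \eqref{up1} and \eqref{up3}. If $m\ge2$, then \eqref{up2} shows that $\phi'(U'_{pi})\ne0$, so $h(u_{m+1})\ge pi$. It remains to see that $h(u_{m+1})\ge h(\beta_{m+1})+u$. This is now clear if $h(\beta_{m+1})\le2i-u$, and it follows from \eqref{up3} otherwise.

In part b, the norm takes $U'_{h(v)-u}$ into $U_{v-u/p}$, which $\psi_m$ kills. Apply \eqref{up3} and Lemma \ref{h90}.

For part c, put $j=\rho'(h(v))$. Since $u\le i\le e^*$, we have
\[
 h(\rho(v))\ge j\ge\max\{2i,pv\}.
\]
So part b applies at $\rho(v)$. Write $y=y'z^{\tau-1}$ as in Lemma \ref{ah}. Then $Ny'=y^p$, and hence
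\begin{equation}\label{two}
 \phi'(y')=\phi_{m+1}(y^p),\qquad \psi_m(Nz)=\tbinom p2\psi_m(y)+\psi_m(1+\eta^p\omega).
\end{equation}
(If $p=2$ and $u=e^*$, then $m=1$ and $\beta_2<u$, so $\psi_1(y)=0$.) For $m=1$, equation \eqref{key} follows from \eqref{two} and the two formulas of Lemma \ref{first}.

Let $m\ge2$ and $g\in G^v$. Put $x=[g]'\in U'_{h(v)}$, and take $y=Nx$. In the group ring we have $p=N+(\tau-1)D$, where
\[
 D=-\sum_{l=2}^p\binom pl(\tau-1)^{l-2}.
\]
Thus $(zx^D)^{\tau-1}=x^p/y'\in U'_j$. By Lemma \ref{h90}, we may write $zx^D=z_1y_0$ with $z_1\in U'_{j-u}$ and $y_0\in K\cs$. Since $D\equiv-(\tau-1)^{p-2}\bmod p$ and $h(v)+(p-2)u=pv-u$, each of $z$, $x^D$ and $z_1$ lies in $U'_{pv-u}$. Hence $y_0\in U_{v-u/p}$, where $\psi_m$ is defined. Therefore
\[
 \psi_m(Nz_1)=\psi_m(Nz)-\tbinom p2\psi_m(y)-p\,\psi_m(y_0)=\psi_m(1+\eta^p\omega).
\]
By \eqref{up2} and \eqref{up3}, the class of $c(g)/p^{m-1}$ modulo $p$ is
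\[
 \phi'(x^p)=\phi'(y')-\psi_m(Nz_1)=\phi_{m+1}(y^p)-\psi_m(1+\eta^p\omega).
\]
This depends only on $y=[g]$, which finishes the proof.
\end{proof}

We can now remove all restrictions on the size of $u_m$.

\begin{proposition}\label{step}
The following hold, part a for $m\le n$ and the others for $m<n$.
\begin{enumerate}
\item[a.] Either $u_m=a_m\notin\z$, or $u_m>a_m$ and $c$ is abelian modulo $p^m$ at $u_m$.
\item[b.] Let $v\ge v_m$ be an integer. Then $\rho(v)>a_{m+1}$, the cocycle is abelian modulo $p^{m+1}$ at $\rho(v)$, and
\[
 \phi_{m+1}\bigl((1+\xi\pi^v)^p\bigr)=\Tr\bigl((\delta_m(v)^p+\epsilon\gamma)\xi^p\bigr).
\]
Here $\epsilon=0$ if $v>w_m$. If $v=w_m$, then $\epsilon$ is a nonzero element of $k$ depending only on $\psi$, $m$, $u$ and $\pi$.
\item[c.] Either $u_{m+1}\le\rho(v_m)$ or $u_{m+1}\in B_K$.
\item[d.] We have $u_{m+1}\ge\rho(v_m)$ if $u_m>w_m$, if $u_m<w_m\in\z$, or if $p=2$, $m=1$ and $u=w_1$.
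\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$, for all fields at once. Part a is clear for $m=1$. Assume it for $m<n$, along with everything for smaller indices. We first prove part b for $m$ and part a for $m+1$, in two cases. Put $i=h(u_m)$.

\smallskip
\emph{The case $i\le e^*$.} If $p\mid u$, then $u=e^*$, so $m=1$ by Lemma \ref{first}, and $w_1<u$ (using admissibility if $p=2$). Let $v\ge v_m$ be an integer, so that $v>a_m$ by part a. Lemma \ref{bm} gives $\rho(v)>a_{m+1}$, unless $v=w_m$ and $b_{m+1}=e^*$. That would force $p\mid u$, and then $w_m<v$, a contradiction. As $pv-u\ge b_{m+1}$, Proposition \ref{low}c applies.

The last term of \eqref{key} vanishes if $v>w_m$. If $v=w_m$, then $p\nmid u$ and $w_m>a_m$, so $pv-u=\beta_{m+1}$ by Lemma \ref{bm}. Write $\psi_m(1+\xi\pi^{pv-u})=\Tr(\tilde\epsilon\xi)$ with $\tilde\epsilon\ne0$. By Lemma \ref{recip}, the residue of $\pi^u\omega$ is $\pm\gamma/u$. This proves part b, with $\epsilon=\pm\tilde\epsilon/u$.

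If $p\mid u$, part b with $v=u$ gives $u_2\ge\rho(u)>a_2$. Hence part a for $m+1$ follows from parts a and b of Proposition \ref{low}, provided that $b_{m+1}=\beta_{m+1}$.

Suppose instead that $b_{m+1}>\beta_{m+1}$, so $p=2$ and $m\ge2$. For $j\ge2$, let $\beta_j^+$ be the break of $\psi$ taken in $(\z/2^j\z)\cs/\{\pm1\}$. Then $\beta_j=\max\{\beta_2,\beta_j^+\}$ and $\beta_{j+1}^+\ge\rho(\beta_j^+)$, whence $b_j=\max\{\rho^{j-2}(\beta_2),\beta_j^+\}$. Our supposition forces
\[
 b_j=\rho^{j-2}(\beta_2)>0\qquad(2\le j\le m+1).
\]
Since $2b_m\le i\le2e$ and $u<i$, both $\beta_2$ and $u$ are odd. So $w_1$ is an integer, and parts b and d for the index $1$ give $u_2>a_2$. If $2\le j\le m$ and $u_j>a_j$, then $u_j$ is an integer greater than $w_j$, and part b gives $u_{j+1}\ge\rho(u_j)>a_{j+1}$. Thus $u_{m+1}>a_{m+1}$, and Proposition \ref{low}b applies at $u_{m+1}$.

\smallskip
\emph{The case $i>e^*$.} Here $m\ge2$. We have $pu_m-u>e^*$ and $pu_m-u\ge pb_m$. By Lemma \ref{bm}, either $b_{m+1}\le e^*$ or $b_{m+1}=b_m+e<pb_m$. So $u_m>w_m$.

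By \eqref{primes}, we have $u'_{m-1}=i$, $b'_m<i$ and $u'_1\le i$, so $w'_{m-1}<i$. Parts c and d for $c'$ give $u'_m=i+pe$, that is,
\[
 u_{m+1}=u_m+e=\rho(u_m).
\]
If $u_m=a_m$, then $pb_m>e^*$, so $b_{m+1}=b_m+e$ and $u_{m+1}=a_{m+1}\notin\z$. If $u_m>a_m$, then $u_m$ is an integer and $u_{m+1}>a_{m+1}$ by Lemma \ref{bm}. In that case, part b for $c'$ says that $c'$ is abelian modulo $p^m$ at $i+pe$, with $\phi'_m(x^p)=\phi'_{m-1}(x)$ for $x\in U'_i$. The norm is an isomorphism on the graded pieces of levels $i$ and $i+pe$. This gives part a for $m+1$ and part b for $v=u_m$. For $v>u_m$, both sides in part b vanish.

\smallskip
We now deduce parts c and d. If $u_{m+1}>\rho(v_m)$, then $u_{m+1}>a_{m+1}$, so $u_{m+1}$ is an integer. If it were not in $B_K$, it would equal $\rho(v)$ for an integer $v>v_m$ with $P_v$ bijective. Then $\phi_{m+1}$ would vanish on $U_{\rho(v)}$ by part b. This proves part c.

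If $v_m$ is an integer, part d follows from part b, because $\delta_m(v_m)^p+\epsilon\gamma\ne0$. Indeed, in the first two cases exactly one summand is nonzero. In the third the sum is $\gamma(\gamma+\tilde\epsilon)$, which is nonzero by admissibility. The only other possibility is $u_m=a_m>w_m$. Then $b_{m+1}<pb_m$, so $b_{m+1}=b_m+e$ by Lemma \ref{bm}, and $u_{m+1}\ge a_{m+1}=\rho(u_m)$.
\end{proof}

\section{Conductors for an arbitrary character}\label{general}

We return to $E$ and let $\psi\colon G_E\to(\cpn)\cs$ be any character. The numbers $u_m$, $b_m$, $a_m$, $w_m$, $v_m$ and admissibility are defined as at the start of Section \ref{cocycles}, now over $E$.

Let $\varpi$ be a prime element of $E$. Let $\Lambda$ be the set of positive $v\in\frac1{p-1}\z$ such that $\sigma(\varpi^v)/\varpi^v$ has residue $\psi(\sigma)\bmod p$ for all $\sigma$ in the inertia group. For $\psi=\chi^{1-r}$, this is the set in the introduction, since $\zeta_p-1$ has valuation $e/(p-1)$. Define $B$, $M_m$, $\mu_m$ and $S_m$ from $\Lambda$ and the $b_m$ as before. We have $\rho(\Lambda)\subseteq\Lambda$, and the complement of $\rho(\Lambda)$ in $\Lambda$ is $B_0=B-\{e^*\}$.

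\begin{theorem}\label{rec}
Let $c$ be an admissible cocycle of $G_E$ with values in $\cpn(\psi)$. Then $u\in B$, and the following hold.
\begin{enumerate}
\item[a.] For $m\le n$, either $u_m=a_m$, or $u_m>a_m$ and $u_m\in\Lambda$.
\item[b.] For $m<n$, either $u_{m+1}\le\rho(v_m)$ or $u_{m+1}\in B$.
\item[c.] For $m<n$, we have $u_{m+1}\ge\rho(v_m)$ if $u_m>w_m$, if $u_m<w_m\in\Lambda$, or if $p=2$, $m=1$ and $u=w_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
After an unramified extension of $E$, the field cut out by $\psi$ and $c$ is totally ramified. Let $K$ be the field cut out by $\psi\bmod p$, of degree $d$ dividing $p-1$. Passing to $K$ multiplies $e$ and all of our invariants by $d$, and $d\Lambda\subseteq\z$. Proposition \ref{step} applies over $K$.

If $u_m>a_m$, then \eqref{conj} gives $\phi_m(\sigma y)=\psi(\sigma)\phi_m(y)$ on $U_j/U_{j+1}$, where $j=du_m$. Inertia acts on this group through $(\sigma\pi/\pi)^j\in\fp\cs$, so $u_m\in\Lambda$. Since $B=\Lambda\cap d^{-1}B_K$, the theorem follows.
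\end{proof}

In particular $u_m>\beta_m$. So $u_m$ depends only on the class of $c$, and it is the largest upper break of the field cut out by $\psi$ and $c$ modulo $p^m$.

\begin{corollary}\label{stable}
Let $c$ be admissible. If $m<n$ and $u_m>pe/(p-1)^2$, then $u_{m+1}=u_m+e$. If $u>\max\{e,b_2\}/(p-1)$, then $u_m=u+(m-1)e$ for all $m\le n$.
\end{corollary}

\begin{proof}
Theorem \ref{rec} gives $u_{m+1}=u_m+e$ whenever $u_m$ exceeds both $w_m$ and $e/(p-1)$. Under the first hypothesis $pu_m-u>e^*$, so $u_m>w_m$ as in the second case of the proof of Proposition \ref{step}. Under the second, $u>w_1$, so $u_2=u+e>e^*$. The first assertion then applies for all $m\ge2$.
\end{proof}

We now pass to Kummer extensions. Take $\psi=\chi^{1-r}$. Kummer theory identifies $F^r/F^{\times p^n}$ with the $G_E$-invariant part of $H^1(G_F,\cpn(\psi))$. Let $\kappa_x$ be the character attached to $x$. If $\kappa_x\bmod p^m$ is ramified, its break is $f_m(x)-1$.

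\begin{proposition}\label{kummer}
Let $p$ be odd and $x\in F^r$.
\begin{enumerate}
\item[a.] Suppose $\psi\not\equiv1\bmod p$. Then $\kappa_x$ extends to a cocycle $c$ of $G_E$, unique up to a coboundary. If $u>0$, then $f_m(x)=h_{F/E}(u_m)+1$ for all $m\le n$. If $\psi\bmod p$ is ramified, then $u>0$ if and only if $x\notin F^{\times p}$.
\item[b.] Suppose $\psi\equiv1\bmod p$ and $f_m(x)>0$. Then $p^{-m}\kappa_x$ extends to a cocycle of $G_E$ with values in $\qp/\zp(\psi)$. If $v$ is the least break of such an extension, then $f_m(x)=h_{F/E}(v)+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In part a, choose $\sigma$ with $\psi(\sigma)-1$ a unit. This unit kills the cohomology of the abelian group $\mathrm{Gal}(F/E)$. So restriction to $G_F$ is an isomorphism onto the invariants, both modulo $p^n$ and modulo $p$. For $g\in G_E^{u_m}$, the commutator $\sigma g\sigma^{-1}g^{-1}$ lies in $G_E^{u_m}\cap G_F$. By \eqref{conj}, the value of $c$ on it is $(\psi(\sigma)-1)c(g)$ modulo $p^m$. This gives the formula for $f_m(x)$. If $\psi\bmod p$ is ramified, the tame quotient of $G_E$ has no $H^1$ with values in $\fp(\psi)$, which gives the last assertion.

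In part b, let $\Gamma$ and $\Gamma_F$ be the Galois groups of $E(\mu_{p^\infty})$ over $E$ and $F$. Then $\Gamma$ is the product of $\zp$ with a group of order prime to $p$ which acts trivially on $\qp/\zp(\psi)$. Hence $H^2(\Gamma,\qp/\zp(\psi))=0$. Since the module is divisible, every cocycle of a closed subgroup of $\zp$ extends to $\Gamma$. The first fact gives a cocycle of $G_E$ agreeing with $p^{-m}\kappa_x$ over $E(\mu_{p^\infty})$. The second lets us correct it to agree on $G_F$.

There are finitely many extensions, so let $c$ be one of least break $v$. Suppose that $c$ vanishes on $G_E^v\cap G_F$. Then it induces a nonzero cocycle of the image $\Gamma^v$ of $G_E^v$ which is zero on $\Gamma^v\cap\Gamma_F$. Closed subgroups of $\zp$ are nested, so $\Gamma_F\subseteq\Gamma^v$. Extending this cocycle to $\Gamma$ and subtracting it from $c$ contradicts minimality.
\end{proof}

\section{The possible conductors}\label{values}

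Again let $\psi$ be arbitrary. Let $Z_m$ be the group of continuous cocycles of the inertia group of $E$ with values in $\z/p^m\z(\psi)$. Each of them extends to the Galois group of a finite unramified extension of $E$, so the results above apply to it. Inertia has $p$-cohomological dimension $1$ \cite[II.3.3]{serre-gc}, so $Z_{m+1}\to Z_m$ is onto.

Fix $K$, $d$ and $\pi$ as in the proof of Theorem \ref{rec}, up to unramified extension. For $v\in\Lambda$, we now write $\delta_m(v)\in\bar k$ for the coefficient at $dv$ over $K$. Let $R_v(X)$ be $X$, $X+(\theta X)^p$ or $(\theta X)^p$ according as $v$ is less than, equal to or greater than $e/(p-1)$. Then
\[
 \Tr(XP_{dv}(\xi))=\Tr(R_v(X)\xi^p).
\]

\begin{lemma}\label{modp}
Let $v\in B$, and consider the elements of $Z_1$ with $u_1\le v$. Their coefficients $\delta_1(v)$ fill out $\bar k$ if $v\in B_0$, and the set of roots of $R_{e/(p-1)}$ if $v=e^*$.
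\end{lemma}

\begin{proof}
A character of $U_{dv}/U_{dv+1}$ extends to $K\cs/K^{\times p}$ if and only if it kills the $p$th powers in $U_{dv}$. By \eqref{power}, this is the stated condition. As $v\in\Lambda$, projection to the $\psi$-eigenspace of $\mathrm{Gal}(K/E)$ does not change the character on $U_{dv}$. The projection extends to a cocycle of $G_E$, since $p\nmid d$.
\end{proof}

\begin{lemma}\label{lift}
Let $m<n$, and let $c\in Z_m$ be admissible. Then $c$ has a lift to $Z_{m+1}$ with $u_{m+1}\le\rho(v_m)$. If $v\in\Lambda$ and $v\ge v_m$, the values of $\delta_{m+1}(\rho(v))$ on the lifts with $u_{m+1}\le\rho(v)$ are exactly the solutions of
\[
 R_v(X)=\delta_m(v)^p+\epsilon\gamma,
\]
with $\epsilon$ as in Proposition \ref{step}b.
\end{lemma}

\begin{proof}
Take any lift. If $u_{m+1}>\rho(v_m)$, then $u_{m+1}\in B$. If moreover $u_{m+1}=e^*$, its coefficient is a root of $R_{e/(p-1)}$ by Proposition \ref{step}b. By Lemma \ref{modp}, we can therefore lower $u_{m+1}$ by subtracting an element of $p^mZ_1$. As $B$ is finite, this gives the first assertion.

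The equation is Proposition \ref{step}b. Its solution is unique unless $v=e/(p-1)$. In that case Lemma \ref{modp} takes us from one solution to all the others.
\end{proof}

For $u>0$, let $J_n(u)$ be the set of indices $j$ at which the list \eqref{list} for $m=n$ attains its maximum. The first entry is given the index $0$. Note that
\begin{equation}\label{Mrec}
 M_1(u)=u,\qquad M_{m+1}(u)=\rho(\max\{M_m(u),w_m\}).
\end{equation}
By Lemma \ref{bm}, it follows that $M_n(u)\ge\mu_n(u)\ge a_n$.

\begin{lemma}\label{indices}
Let $j\in J_n(u)$. If $j\ge1$, then $b_{j+1}\in B_E$. If $j\ge2$, then $u<w_j<e^*$. If $j=0$, then $J_n(\tilde u)=\{0\}$ for all $\tilde u>u$.
\end{lemma}

\begin{proof}
If $j=1$, then $w_1\ge u$, so $b_2>0$. If $j\ge2$, then $w_j\ge\rho(w_{j-1})>(\rho(b_j)+u)/p$. In both cases $b_{j+1}>\rho(b_j)$, and Lemma \ref{bm} applies. For $j\ge2$ we also have $w_j\ge\rho^{j-1}(u)>u$, so $pw_j=b_{j+1}+u<e^*+w_j$. The last assertion holds because $\rho^{l-1}(u)-w_l$ is strictly increasing in $u$ for each $l\ge1$.
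\end{proof}

\begin{lemma}\label{poly}
Let $u\in B$, and suppose that $M=M_n(u)$ lies in $\rho^{n-1}(\Lambda)$. There are nonzero additive polynomials $Q$ and $R$ over $\bar k$, where $Q$ has exactly $|J_n(u)|$ terms, with the following property. Let $c\in Z_1$ be admissible, with break $u$ and coefficient $\gamma$. Then the values of $\delta_n(M)$ on the lifts of $c$ to $Z_n$ with $u_n\le M$ are exactly the solutions of $R(X)=Q(\gamma)$.
\end{lemma}

\begin{proof}
Define $y_m\in\Lambda$ by $\rho^{n-m}(y_m)=M$. Then $u\le y_1$ and $w_m\le y_m$, with equality exactly when $0$, respectively $m$, lies in $J_n(u)$. By Theorem \ref{rec}c, $u_m>y_m$ implies $u_{m+1}>y_{m+1}$. So the lifts in question have $u_m\le y_m$ for all $m$.

By Lemma \ref{lift}, the resulting sequences $X_m=\delta_m(y_m)$ are exactly the solutions of
\[
 X_1=\epsilon_0\gamma,\qquad R_{y_m}(X_{m+1})=X_m^p+\epsilon_m\gamma\quad(1\le m<n),
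\]
where $\epsilon_m\ne0$ if and only if $m\in J_n(u)$. Let $l=\max J_n(u)$. For $1\le m<l$, Lemma \ref{indices} gives $y_{m+1}<e^*$, so $R_{y_m}(X)=X$. If $l\ge1$, the equations up to $m=l$ thus reduce to
\[
 R_{y_l}(X_{l+1})=\sum_{m\in J_n(u)}(\epsilon_m\gamma)^{p^{l-m}}.
\]
If $l=0$, we use $X_1=\epsilon_0\gamma$ in its place. The later equations read $X_m^p=R_{y_m}(X_{m+1})$. Taking $p$th powers and substituting them in turn gives the result.
\end{proof}

The next proposition supplies the cocycles with which we raise or lower $u_n$.

\begin{proposition}\label{adjust}
Let $u\in B$ and $v\in\Lambda$ with $v>\mu_n(u)$. Suppose that $v\notin\rho^{n-1}(\Lambda)$ or $v<M_n(u)$. Then every element of $\bar k$ is the coefficient $\delta_n(v)$ of a cocycle in $Z_n$ with $u_1<u$ and $u_n\le v$.
\end{proposition}

\begin{proof}
Let $l\le n$ be maximal such that $v=\rho^{l-1}(y)$ with $y\in\Lambda$. The function $M_l$ is continuous, strictly increasing and unbounded, and $M_l(0)\le b_l<v$. So $v=M_l(\tilde u)$ for a unique $\tilde u$, and $0<\tilde u\le y$. If $l<n$, then $y\in B_0$. If $l=n$, then $\tilde u<u$. In both cases $\tilde u<e^*$. We claim that $\tilde u\in B_0$.

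Suppose first that $\tilde u=y$. The claim is clear if $l<n$. If $l=n$, then Lemma \ref{indices} gives $J_n(u)=\{0\}$. Hence $\mu_n(u)=M_n(u)>v$, contrary to hypothesis.

Suppose next that $\tilde u<y$. Then $\tilde u=p\rho^{j-1}(y)-b_{j+1}$ for some $j\ge1$ in $J_l(\tilde u)$, so $\tilde u\in\Lambda$. If $p\nmid b_{j+1}$, the claim follows. Otherwise $b_{j+1}=e^*$ by Lemma \ref{indices}, and
\[
 v=e^*+(l-j-1)e+\tilde u/p=b_l+\tilde u/p.
\]
If $l=n$, this is less than $a_n$. If $l<n$, it is less than $b_l+e\le b_n$. Both contradict $v>\mu_n(u)$, and the claim is proved.

Now apply Lemma \ref{poly} to $\tilde u$, with $l$ in place of $n$. By Lemma \ref{modp}, all but finitely many $\gamma\in\bar k$ belong to admissible cocycles. So all but finitely many elements of $\bar k$ occur as $\delta_l(v)$. Taking differences, every element occurs for a cocycle in $Z_l$ with $u_1\le\tilde u$. Multiply that cocycle by $p^{n-l}$.
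\end{proof}

\begin{theorem}\label{val}
Let $\psi$ be any character and $u\in B$. If $p=2$, assume $u\ne b_2$. Then the set of values of $u_n$ on the cocycles in $Z_n$ with $u_1=u$ is $S_n(u)$.
\end{theorem}

\begin{proof}
All of these cocycles are admissible. Write $M$, $\mu$ and $J$ for $M_n(u)$, $\mu_n(u)$ and $J_n(u)$.

By \eqref{Mrec} and Theorem \ref{rec}, if $u_{m+1}$ exceeds $M_{m+1}(u)$ and is not in $B$, then $u_m>\max\{M_m(u),w_m\}$ and $u_{m+1}=\rho(u_m)$. By induction, either $u_n\le M$ or $u_n\in\rho^j(B)$ for some $j\le n-2$. If $M\in\rho^{n-1}(\Lambda)$ and $|J|=1$, then $Q(\gamma)\ne0$ in Lemma \ref{poly}, so $u_n\ge M$. Together with Theorem \ref{rec}a, this shows that $u_n\in S_n(u)$.

Conversely, Lemmas \ref{modp} and \ref{lift} give a cocycle $c$ with $u_1=u$ and $u_n\le M$. We arrange that $u_n=\mu$. This is automatic if $M\in\rho^{n-1}(\Lambda)$ and $|J|=1$, so assume otherwise.

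If $M\in\rho^{n-1}(\Lambda)$ and $|J|\ge2$, then $u\in B_0$. Indeed, for $u=e^*$ we have $w_1<u$, and so $J=\{0\}$ by Lemma \ref{indices}. Thus $\gamma$ may be any nonzero element of $\bar k$. If $Q(\gamma)\ne0$, we obtain the value $u_n=M$. Since $Q$ has at least two terms, it also has a nonzero root, and so we may choose $c$ with $u_n<M$.

We now have $u_n\le M$, with strict inequality if $M\in\rho^{n-1}(\Lambda)$. As long as $u_n>\mu=a_n$, Proposition \ref{adjust} applies to $v=u_n$. Subtracting a cocycle with the same coefficient lowers $u_n$ and preserves $u_1$. After finitely many steps, $u_n=\mu$.

Adding the cocycles of Proposition \ref{adjust} to this $c$ yields every remaining element of $S_n(u)$, except perhaps those $v=\rho^j(e^*)>\mu$ with $e^*\in B$ and $j\le n-2$. For such a $v$ we have $b_2<e^*$, since $v>b_n$. By Corollary \ref{stable}, a cocycle $\tilde c\in Z_{j+1}$ with $u_1=e^*$ has $u_{j+1}=v$. Then $c+p^{n-j-1}\tilde c$ has $u_1=u$ and $u_n=v$.
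\end{proof}

The theorem of the introduction now follows. Its hypothesis says that $\chi^{1-r}$ is ramified modulo $p$, so $p$ is odd and Proposition \ref{kummer}a applies. It remains to use Corollary \ref{stable} and Theorem \ref{val} with $m$ in place of $n$, together with the surjectivity of $Z_n\to Z_m$.

\section{Conductors for $E$ tamely ramified}\label{tame}

If $p\nmid e$ and $\psi$ is a power of $\chi$, then each $b_m$ is a multiple of $e$, and $b_2\le e$. For odd $p$ and $\psi=\chi^{1-r}$, we have explicitly
\[
 b_m=e\max\{0,\,m-1-\mathrm{ord}_p(1-r)\}.
\]
The following therefore determines all sequences of conductors in the tame case.

\begin{theorem}\label{seq}
Suppose that every nonzero $b_m$ is at least $e/(p-1)$, and that $b_2\ne2e$ if $p=2$. Then every sequence $(u_1,\dots,u_n)$ satisfying the conclusions of Theorem \ref{rec} belongs to an admissible cocycle in $Z_n$.
\end{theorem}

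\begin{proof}
Lemma \ref{modp} gives an admissible element of $Z_1$ with break $u$, and we lift it step by step. Let $s\le n$ be maximal with $b_s=0$. For $m>s$, we have $b_{m+1}=b_m+e$ and $u_m\ge a_m\ge w_m>e/(p-1)$. The conditions then force $u_{m+1}=u_m+e$, so any lift will do.

Whenever one of the hypotheses of Theorem \ref{rec}c holds, $u_{m+1}$ must be $\rho(v_m)$ or a larger element of $B$. These values are attained by Lemmas \ref{lift} and \ref{modp}. This covers all $m<s$, where $w_m=u/p$.

We are left with the step $m=s<n$ when $u_s\le w_s$, and either $w_s\notin\Lambda$, or $u_s=w_s$ and $(p,s)\ne(2,1)$. The elements of $B$ above $\rho(w_s)$ are attained as before. We must attain $a_{s+1}$ and each $v\in\Lambda$ with $a_{s+1}<v\le\rho(w_s)$.

Suppose that $u_s=w_s$. From $pw_s=b_{s+1}+u\le e^*+u$ we get $u_s<e^*$. Let $l\le s$ be maximal such that $l=1$ or $u_l>\rho(u_{l-1})$. Then $u_l\in B_0$, and the construction allows $\delta=\delta_l(u_l)$ to be any nonzero element. It equals $\gamma$ if $l=1$, and it can be chosen independently of $\gamma$ otherwise. Admissibility imposes no condition here. By Lemma \ref{lift},
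\[
 \delta_s(w_s)^p+\epsilon\gamma=\delta^{p^{s-l+1}}+\epsilon\gamma,
\]
and we can make this either nonzero or zero. So both $u_{s+1}=\rho(w_s)$ and $u_{s+1}<\rho(w_s)$ are attained.

Now let $v\in\Lambda$ with $a_{s+1}<v\le\rho(w_s)$, where $v\ne\rho(w_s)$ if $w_s\in\Lambda$. As in the proof of Theorem \ref{val}, it suffices to find elements of $Z_{s+1}$ with arbitrary coefficient at $v$ whose $m$th break is less than $u_m$ for all $m\le s$. If $v\in B_0$, we use $p^sZ_1$.

Otherwise, $v=\rho(\tilde v)$ with $\tilde v\in\Lambda$ and $\tilde v<w_s$. Put $\tilde u=p\tilde v-b_{s+1}$, so that $0<\tilde u<u$. Since $\rho(w_s)>a_{s+1}$, Lemma \ref{bm} shows that $p\nmid b_{s+1}$, so $\tilde u\in B_0$. From $\rho^{s-1}(u)\le w_s$ we get $\rho^{s-1}(\tilde u)<\tilde v$. Take elements of $Z_s$ with breaks $\rho^{m-1}(\tilde u)$ for $m\le s$ and varying first coefficient $\tilde\gamma$. By Lemma \ref{lift}, they have lifts whose coefficients at $v$ are the solutions of $R_{\tilde v}(X)=\epsilon\tilde\gamma$, with $\epsilon\ne0$. These lifts and their differences give every $X\in\bar k$.
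\end{proof}

\section{Conductors for $E$ wildly ramified}\label{wild}

We finish by showing that Theorem \ref{seq} fails without its hypothesis, even for the cyclotomic character.

\begin{proposition}
Let $p$ be odd, $n=3$ and $\psi=\chi$. There are two fields containing $\zeta_p$, with the same $e$ and with $b_2=3p-1$ and $b_3=3p^2-1$, such that
\[
 (u_1,u_2,u_3)=(2,\ b_2+2/p,\ b_3+2/p)
\]
occurs in $Z_3$ for one of them and not for the other.
\end{proposition}

\begin{proof}
First consider any field $K$ with $e>3p^2$, and any character $\psi\equiv1\bmod p$ with these $b_m$. Identify the integers of $K$ modulo $\pi^2$ with $k[\pi]/(\pi^2)$. For $m=1,2$, there are $\varepsilon_m\in k\cs$ and $\lambda_m\in k$ such that
\[
 \psi_m\bigl(1+\pi^{b_{m+1}-1}(\xi_0+\xi_1\pi)\bigr)=\Tr\bigl(\varepsilon_m(\xi_1+\lambda_m\xi_0)\bigr).
\]
They are unchanged by unramified extension. We claim that the triple occurs if and only if $\lambda_1=\lambda_2$.

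Let $c$ have $u=2$, and write $\pi^2\omega\equiv\omega_0(1+\lambda\pi)\bmod\pi^2$. Every $\lambda$ arises for some $c\in Z_1$, by the theorem of MacKenzie and Whaples. Let $m=1$, or let $m=2$ and $u_2=a_2$. Proposition \ref{low}c applies to $v=3p^{m-1}>u_m$, for which $\rho(v)=b_{m+1}+1$. It gives
\[
 \phi_{m+1}\bigl(\AH(\xi\pi^v)^p\bigr)=\Tr\bigl(\varepsilon_m\omega_0(\lambda+\lambda_m)\xi^p\bigr).
\]
So $u_{m+1}=a_{m+1}$ forces $\lambda=-\lambda_m$. Conversely, suppose $\lambda=-\lambda_m$. By Lemma \ref{lift}, $c\bmod p^m$ has a lift with $u_{m+1}\le b_{m+1}+2$. This bound lies in $B_0$, so we may arrange $u_{m+1}\le b_{m+1}+1$. The formula makes the inequality strict, and so $u_{m+1}=a_{m+1}$. This proves the claim.

Now fix a tamely ramified extension $K$ of $\qp$ containing $\zeta_p$, with $e>6p^2$. The integers $b_2-1$, $b_2$, $b_3-1$ and $b_3$ are prime to $p$. So for $m=2,3$, every character of $U_{b_m-1}/U_{b_m+1}$ extends to $K\cs/K^{\times p}$. A character of order $p$ and break $b_2$ kills the $p$-torsion of $U_1/U_{pb_2+1}$, so it lifts to a character of order $p^2$ of that group. Multiply the lift by a character of order $p$ and break $b_3$, and extend it to $K\cs$. As $b_3-1>pb_2$, we obtain characters $\psi$ modulo $p^3$ with the required $b_m$ and any prescribed $\lambda_1$ and $\lambda_2$.

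Let $E$ be the field cut out over $K$ by $\chi\psi^{-1}\bmod p^3$. The breaks of $\chi$ modulo $p^2$ and $p^3$ are $e$ and $2e$. So $E/K$ is totally ramified of degree $p^2$, with least break $e$. By \cite[2.2.1]{wint}, the norm is additive on integers modulo $\pi^j$ for $j\le(p-1)e/p$. It thus induces an isomorphism between the rings of integers of $E$ and $K$ modulo the $(b_3+1)$st powers of their maximal ideals.

On $E\cs$ we have $\chi\equiv\psi\circ N_{E/K}\bmod p^3$. Hence $\chi$ has the required $b_m$ over $E$, and its two invariants $\lambda_m$ agree if and only if those of $\psi$ do. Choosing $\psi$ once with $\lambda_1=\lambda_2$ and once with $\lambda_1\ne\lambda_2$ gives the two fields.
\end{proof}

\end{document}
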